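\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Isom}{\mathbf{Isom}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 :}}
\begin{document}
\title{\bf $R$-triviality of the structure group of an Albert algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\it
We give a short proof of Thakur's theorem that the structure group of a first construction Albert division algebra, over a field of any characteristic, is $R$-trivial. Over a cyclic cubic extension, the algebra defines an octonion plane with a distinguished triangle. Because two lines in this plane meet, every norm similarity is $R$-equivalent to one that rotates the triangle. Such a similarity is $R$-equivalent to one stabilizing a $9$-dimensional subalgebra, and hence to the identity. The Tits-Weiss conjecture for these algebras and the Kneser-Tits conjecture for the associated groups with index $E^{78}_{8,2}$ or $E^{78}_{7,1}$ follow in the usual way.
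\end{abstract}

\section{Introduction}

This paper gives a short proof that certain exceptional groups are $R$-trivial. Let $A$ be an Albert division algebra over a field $k$ of any characteristic, obtained by the first Tits construction, and let $\Str(A)$ be the algebraic group of similarities of its norm. The theorem in question, due to Thakur (\cite{Th2}), says that $\Str(A)(E)/R=\{1\}$ for every field extension $E$ of $k$.

The derived group of $\Str(A)$ is the anisotropic kernel of simple groups with Tits indices $E^{78}_{8,2}$ and $E^{78}_{7,1}$ (see \cite{T}). The theorem implies the {\bf Kneser-Tits conjecture} for these groups (see \cite{G}). It also implies the {\bf Tits-Weiss conjecture} for $A$, namely that scalars and $U$-operators generate all norm similarities of $A$ (see \cite{TW}).

The proof in (\cite{Th2}) descends a chain of subgroups. An embedding theorem of Petersson and Racine leads from the structure group to the automorphism group. A Skolem-Noether argument then leads to the stabilizer of a cyclic cubic subfield, which is treated by several factorization theorems adapted from (\cite{Th1}). The result was later extended to all Albert algebras by Thakur (\cite{Th3}) and by Alsaody, Chernousov and Pianzola (\cite{ACP}). The first of these proofs relies on a Skolem-Noether theorem of Garibaldi and Petersson (\cite{GP}), and studies in turn the stabilizers of cyclic and of arbitrary cubic subfields. The second uses Galois cohomology, conjugacy of maximal tori, the norm principle and a reduction to characteristic zero.

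We replace these reductions by a single step. Let $L\subset A$ be a cyclic cubic subfield. After extending scalars to a copy of $L$, the rank one elements of $A$ define the points of an octonion plane, and $L$ gives a triangle in it. Any point on a side of this triangle lies in a $9$-dimensional subalgebra which contains $L$ and is defined over $k$. It can therefore be moved to any vertex by an $R$-trivial similarity. Since two lines meet, an arbitrary similarity $g$ maps some point on a side to a point on a side. So, up to $R$-trivial factors, $g$ rotates the triangle, and a fixed vector finishes the proof.

\head{Remark} The new part of the argument is the use of points on the sides of the triangle in \S4. The interpretation of the cross product as an intersection of lines goes back to Freudenthal. Proposition \ref{nine} and Lemma \ref{fixed} are due to Thakur (\cite{Th2}, \S\S4--5). We prove them in full, following his formulae and a dimension count of Yanchevskii (\cite{KMRT}, 17.25). Also due to Thakur is the idea that an automorphism acting nontrivially on $L$ stabilizes a $9$-dimensional subalgebra (\cite{Th1}, \cite{Th3}). Step 2 of Lemma \ref{side} is a direct proof of a case of (\cite{GP}, Thm.~5.2.7).

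\head{Plan of the paper} In \S2 we list the classical facts we use and state the results. \S3 treats $9$-dimensional subalgebras, \S4 treats rank one elements, and \S5 completes the proof of the main theorem. The standard consequences are derived in \S6.

\section{Preliminaries and results}

General references are (\cite{GPR}, \cite{J1}, \cite{KMRT}, \cite{P}). The field $k$ is infinite, as it must be if it admits an Albert division algebra. We write $X_E$ for $X\otimes_kE$, and extend $k$-linear maps to $X_E$ without change of notation.

\head{Albert algebras} An Albert algebra $A$ is a $27$-dimensional quadratic Jordan algebra, with a cubic norm $N$, an adjoint $x\mapsto x^{\#}$ and a nondegenerate trace form $T$. It is a division algebra exactly when $N$ is anisotropic. Put $T(x)=T(x,1)$ and $x\times y=(x+y)^{\#}-x^{\#}-y^{\#}$. Then (see \cite{Mc1})
\begin{gather}
U_xy=T(x,y)x-x^{\#}\times y,\qquad 1\times x=T(x)1-x,\label{U}\\
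(x\times y)^{\#}+x^{\#}\times y^{\#}=T(x^{\#},y)y+T(x,y^{\#})x.\label{cross}
\end{gather}
An element $x$ has {\bf rank one} if $x\neq0$ and $x^{\#}=0$.

\head{Norm similarities} The connected reductive group $\Str(A)$ consists of the linear bijections $g$ with $N\circ g=\nu(g)N$ for a scalar $\nu(g)$. Its group of $k$-points $Str(A)$ contains the nonzero scalars and the operators $U_a$ for invertible $a$, with $\nu(U_a)=N(a)^2$. The kernel of $\nu$ is $\Isom(A)$. The stabilizer of $1$ is $\Aut(A)$, a connected group of type $F_4$.

The transpose $g^*$ of $g\in Str(A)$ with respect to $T$ is again in $Str(A)$. Differentiating $N\circ g=\nu(g)N$ gives
\begin{equation}\label{dual}
g^*\big((gx)^{\#}\big)=\nu(g)\,x^{\#},\qquad g^*(gx\times gy)=\nu(g)\,x\times y.
\end{equation}
In particular, similarities preserve rank one elements.

For invertible $c\in A$, the {\bf isotope} of $A$ with identity $c$ is an Albert algebra on the same space, with $U$-operators $U_xU_c^{-1}$ and norm $N(c)^{-1}N$. It has the same structure group as $A$.

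\head{Tits constructions} Let $K$ be a quadratic \'etale $k$-algebra with conjugation $\alpha\mapsto\bar\alpha$. Let $B$ be a central simple $K$-algebra of degree $3$, with an involution $\sigma$ of the second kind. We allow $K=k\times k$. The $\sigma$-symmetric elements form a $9$-dimensional Jordan algebra $S=(B,\sigma)_+$. For $u\in S$ and $\mu\in K^{\times}$ with $N_B(u)=\mu\bar\mu$, the second construction $J(B,\sigma,u,\mu)$ is the space $S\oplus B$ with identity $(1,0)$ and
\begin{align}
N(x,y)&=N_B(x)+T_K(\mu N_B(y))-T_B(xyu\sigma(y)),\label{norm}\\
(x,y)^{\#}&=\big(x^{\#}-yu\sigma(y),\ \bar\mu\,\sigma(y)^{\#}u^{-1}-xy\big).\label{adj}
\end{align}
The summand $B$ is the orthogonal complement of $S$ for $T$. When $K=k\times k$ and $B=D\times D^{\rm op}$, one obtains the first constructions $J(D,\lambda)$. We use three classical facts.
\begin{enumerate}
\item[(F1)] A first construction $J(D,\lambda)$ contains $D_+$, and is either split or a division algebra (\cite{PR}, Cor.~4.2).
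\item[(F2)] Let $A$ be an Albert division algebra, $L\subset A$ a separable cubic subfield and $w\in A\setminus L$. Then $L$ and $w$ generate a $9$-dimensional subalgebra of the form $S=(B,\sigma)_+$ (\cite{J1}, Chap.~IX, \S12; \cite{P}, \S\S11--12). The inclusion of $S$ extends to an isomorphism $J(B,\sigma,u,\mu)\cong A$ for some $u,\mu$ (\cite{Mc2}, Thms.~8, 9).
\item[(F3)] If $S=(B,\sigma)_+$ is a division algebra, its norm similarities are the maps $x\mapsto\gamma\, bx\sigma(b)$ with $\gamma\in k^{\times}$ and $b\in B^{\times}$ (\cite{J2}, Thms.~6, 7).
\end{enumerate}

\head{$R$-equivalence in algebraic groups} Let $\mathbf G$ be a connected reductive $k$-group. The points of $\mathbf G(k)$ that can be joined to $1$ by a rational map $\mathbb A^1_k\dashrightarrow\mathbf G$ form a normal subgroup, and the quotient is written $\mathbf G(k)/R$. One calls $\mathbf G$ {\bf $R$-trivial} if $\mathbf G(E)/R=\{1\}$ for all field extensions $E/k$. This property is a stable birational invariant, so it holds for rational groups (\cite{V}, \S16). Split groups and groups of absolute rank at most $2$ are rational (see \cite{CP}, \cite{V}).

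We write $\cR$ for the subgroup of elements of $Str(A)$ that are $R$-equivalent to $1$. Suppose that a $k$-morphism from an open subset of an affine space to $\Str(A)$ sends some $k$-point to $1$. Restricting it to lines shows that it sends all $k$-points into $\cR$. Thus $\cR$ contains the nonzero scalars and the invertible $U$-operators.

We shall prove the following results of (\cite{Th2}).

\begin{theorem}[Main theorem]\label{main}
If $A$ is a first construction Albert division algebra over $k$, then $\Str(A)$ is $R$-trivial.
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be as in the theorem. Let $\mathbf G$ be a simple, simply connected $k$-group with index $E^{78}_{8,2}$ or $E^{78}_{7,1}$ and anisotropic kernel $\Isom(A)$.
\begin{enumerate}
\item The groups $\Isom(A)$ and $\mathbf G$ are $R$-trivial.
\item The group $\mathbf G$ is retract $k$-rational and satisfies the Kneser-Tits conjecture over every extension of $k$.
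\item Scalars and $U$-operators generate $Str(A)$.
\end{enumerate}
\end{corollary}

\section{Nine-dimensional subalgebras and $R$-triviality}

\begin{proposition}\label{nine}
Let $A=J(B,\sigma,u,\mu)$ be a division algebra and $S=(B,\sigma)_+$.
\begin{enumerate}
\item For every $b\in B^{\times}$, the map $x\mapsto bx\sigma(b)$ on $S$ extends to an element of $\cR$.
\item Every $g\in Str(A)$ with $g(S)=S$ belongs to $\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau$ be the involution $y\mapsto u\sigma(y)u^{-1}$ of $B$. Suppose that $b,q\in B^{\times}$ satisfy
\begin{equation}\label{pair}
q\tau(q)=1,\qquad N_B(q)=n/\bar n,\quad\text{where } n=N_B(b),
\end{equation}
and put
$$\phi_{b,q}(x,y)=\big(bx\sigma(b),\ \sigma(b)^{\#}yq\big).$$
We have $qu\sigma(q)=u$, $\ b^{\#}b=n$, $\ \sigma(b)\sigma(b)^{\#}=\bar n$ and $N_B(\sigma(b)^{\#})=\bar n^2$. Hence $\phi_{b,q}$ multiplies each of the three terms of (\ref{norm}) by $n\bar n$, and is a norm similarity. The same is true after any extension of scalars.

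(1) Let $P=Su^{-1}$ be the space of $\tau$-symmetric elements. Its nonzero elements are invertible and have norm in $k$. Every $c\in K+P$ commutes with $\tau(c)$. So for invertible $c\in K+P$ and $s\in P$, the pair $(cs^{-1},\,c\tau(c)^{-1})$ satisfies (\ref{pair}). The map
$$(c,s)\longmapsto\phi_{cs^{-1},\,c\tau(c)^{-1}}$$
is defined on an open subset of the affine space $(K+P)\times P$ and sends $(1,1)$ to $1$. Its values at $k$-points therefore lie in $\cR$.

It remains to write a given $b\in B^{\times}$ as $cs^{-1}$. The subspaces $bP$ and $K+P$ have dimensions $9$ and $10$ over $k$, and $B$ has dimension $18$. So $c=bs$ lies in $K+P$ for some nonzero $s\in P$, as required.

(2) By (F3) and part (1), we may assume that $g$ fixes $S$ pointwise. Then $g$ is an automorphism and preserves $S^{\perp}=B$, say $g(x,y)=(x,\theta(y))$. By (\ref{adj}) we have $(x,0)\times(0,y)=(0,-xy)$, so $\theta(xy)=x\theta(y)$ for $x\in S$. The set $S$ generates the associative $k$-algebra $B$, as one sees over $\bar k$. Hence $\theta(y)=yq$ with $q=\theta(1)$.

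The two components of the equation $g((0,1)^{\#})=(0,q)^{\#}$ give $q\tau(q)=1$ and $q=\tau(q)^{\#}$. Thus $q=(q^{-1})^{\#}=N_B(q)^{-1}q$, and $N_B(q)=1$. So $g=\phi_{1,q}$ for a $k$-point $q$ of $\mathbf{SU}(B,\tau)$. This group has absolute rank $2$ and is therefore $R$-trivial. Hence $g\in\cR$.
\end{proof}

\section{Rank one elements and $R$-triviality}

In this section $A$ is an Albert division algebra containing a cyclic cubic subfield $L$. Let $F$ be a copy of $L$, used as a field of scalars. Let $\rho$ be a generator of ${\rm Gal}(F/k)$, acting on tensor products through the factor $F$. Then
$$L_F=Fe_1\oplus Fe_2\oplus Fe_3,$$
where the $e_i$ are orthogonal idempotents of rank one with sum $1$. We number them so that $\rho(e_i)=e_{i+1}$, with indices modulo $3$.

The Peirce decomposition for these idempotents is
$$A_F=L_F\oplus V_1\oplus V_2\oplus V_3,$$
where $V_i$ is the image of the projection $U_{e_{i+1}+e_{i+2}}-U_{e_{i+1}}-U_{e_{i+2}}$. Clearly $\rho(V_i)=V_{i+1}$. Write $A_F$ as $3\times3$ hermitian matrices with the $e_i$ as diagonal matrix units. The formula for the adjoint then shows that
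\begin{equation}\label{line}
e_i\times A_F=Fe_{i+1}\oplus Fe_{i+2}\oplus V_i .
\end{equation}
The rank one elements of this space form the side of the triangle $e_1,e_2,e_3$ opposite to $e_i$.

\begin{lemma}\label{side}
Let $i,j\in\{1,2,3\}$ and let $p\in e_i\times A_F$ have rank one. Then $r(e_j)\in F^{\times}p$ for some $r\in\cR$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Put $w=p+\rho(p)+\rho^2(p)\in A$. By (F2), there is a subalgebra $S=(B,\sigma)_+$ containing $L$ and $w$, with $A=J(B,\sigma,u,\mu)$. (If $w\in L$, adjoin any element outside $L$.) We claim that $p\in S_F$.

By (\ref{line}), the elements $p,\rho(p),\rho^2(p)$ lie in $L_F+V_i$, $L_F+V_{i+1}$, $L_F+V_{i+2}$ respectively. So $p$ differs from the $V_i$-component of $w$ by an element of $L_F$. The subalgebra $S_F$ contains $L_F$, so it is stable under the Peirce projections. The claim follows.

\smallskip
{\bf Step 2.} We now compute in the associative algebra $B_F$, in which $e_1,e_2,e_3$ are orthogonal idempotents. Over an algebraic closure, $S_F$ becomes the algebra of $3\times3$ matrices and the elements $ze_j\sigma(z)$ become the matrices of rank at most one. These span, so there is $z\in B_F$ with
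$$\lambda:=T\big(p,\,ze_j\sigma(z)\big)\neq0.$$
Put $v=pze_j$. Since $p^{\#}=0$, formula (\ref{U}) gives
$$v\sigma(v)=U_p\big(ze_j\sigma(z)\big)=\lambda p.$$
Let $b=v+\rho(v)+\rho^2(v)\in B$. Its three terms lie in $B_Fe_j$, $B_Fe_{j+1}$, $B_Fe_{j+2}$ respectively. Hence $be_j=v$ and
$$be_j\sigma(b)=\lambda p.$$
In particular $bL\sigma(b)\neq0$. Nonzero elements of $S$ are invertible, so $b$ is invertible. Proposition \ref{nine}(1) now provides $r$.
\end{proof}

\begin{proposition}\label{meet}
For every $g\in Str(A)$ there are $r_1,r_2\in\cR$ such that $r_2^{-1}gr_1$ maps $e_1$ into $F^{\times}e_2$.
\end{proposition}

\begin{proof}
The element $f=g^*e_1$ has rank one, so it is not a multiple of $1$. By (\ref{U}),
$$e_1\times f+e_2\times f+e_3\times f=T(f)1-f\neq0 .$$
Choose $i$ with $p=e_i\times f\neq0$. By (\ref{cross}), $p$ has rank one, and hence so has $gp$. Applying (\ref{dual}) to $g^*$ gives
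$$gp=\nu(g^*)\,\big((g^*)^{-1}e_i\big)\times e_1 .$$
Thus $p\in e_i\times A_F$ and $gp\in e_1\times A_F$. By Lemma \ref{side}, there are $r_1,r_2\in\cR$ with $r_1(e_1)\in F^{\times}p$ and $r_2(e_2)\in F^{\times}gp$.
\end{proof}

\section{$R$-triviality results}

\begin{lemma}\label{fixed}
The fixed space of an automorphism of an Albert algebra has dimension at least $3$.
\end{lemma}

\begin{proof}
We may work over $\bar k$. The automorphisms fixing the three diagonal matrix units form a group $\mathbf{Spin}_8$, which has rank $4$ and so contains a maximal torus of $\Aut(A)$. The assertion therefore holds for all semisimple elements. These are dense in $\Aut(A)$, and the condition is closed.
\end{proof}

\begin{theorem}\label{cyclic}
If an Albert division algebra $A$ contains a cyclic cubic subfield $L$, then $Str(A)=\cR$.
\end{theorem}

\begin{proof}
Let $g\in Str(A)$. By Proposition \ref{meet} we may assume that $g(e_1)\in F^{\times}e_2$. Since $g$ commutes with $\rho$, we get $g(e_i)\in F^{\times}e_{i+1}$ for all $i$. Let $\pi$ be the generator of ${\rm Gal}(L/k)$ whose $F$-linear extension sends $e_i$ to $e_{i+1}$. Then $a=g(1)$ lies in $L^{\times}$, and $g(x)=a\pi(x)$ for $x\in L$.

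Put $h=N(a)^{-1}U_a\,g$ and $c=a^2\pi(a)$. It suffices to show that $h\in\cR$. For $x\in L$ we have
$$h(cx)=N(a)^{-1}a^3\,\pi(a)^2\pi^2(a)\,\pi(x)=c\,\pi(x).$$
So $h(L)=L$, and the fixed space of $h$ in $L$ is the line $kc$.

Let $A'$ be the isotope of $A$ with identity $c$. It is a division algebra with the same structure group, and $L$ is a separable cubic subfield of $A'$ via $x\mapsto cx$. As $h(c)=c$, the map $h$ is an automorphism of $A'$. By Lemma \ref{fixed}, it fixes some $w\notin L$. Hence $h$ stabilizes the subalgebra of $A'$ generated by $L$ and $w$. By (F2) and Proposition \ref{nine}(2), applied to $A'$, we conclude that $h\in\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=J(D,\lambda)$ and let $E/k$ be a field extension. By (F1), $A_E=J(D_E,\lambda)$ is split or a division algebra. In the first case $\Str(A_E)$ is split, hence rational. In the second case $D_E$ is a division algebra of degree $3$. By Wedderburn's theorem (\cite{KMRT}, 19.2) it contains a cyclic cubic extension of $E$, and Theorem \ref{cyclic} applies to $A_E$. In both cases $\Str(A)(E)/R=\{1\}$.
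\end{proof}

\head{Remark} Theorem \ref{cyclic} does not require $A$ to be a first construction. Every Albert division algebra has an isotope containing a cyclic cubic subfield (\cite{Th4}), and the structure group of a reduced Albert algebra is $R$-trivial (\cite{CP}; \cite{Th2}, \S7). With these two further results, the same proof gives the theorem of (\cite{Th3}) and (\cite{ACP}) for all Albert algebras.

\section{Tits-Weiss conjecture and groups with index $E^{78}_{8,2}$ or $E^{78}_{7,1}$}

The deductions in this section are standard (cf.\ \cite{Th2}, \S\S5--8).

\begin{proof}[Proof of Corollary \ref{cor}]
(1) We begin with $\Isom(A)$. Over a field that splits $A$ this group is rational, so by (F1) it suffices to treat $k$-points when $A$ is a first construction division algebra. The morphism $g\mapsto\nu(g)^{-1}U_{g(1)}g$ maps $\Str(A)$ to $\Isom(A)$ and sends $1$ to $1$. Let $g\in\Isom(A)(k)$ and $a=g(1)$. By Theorem \ref{main}, $U_ag$ is $R$-equivalent to $1$ in $\Isom(A)$.

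Now $N(a)=1$, and $a$ lies in a separable cubic subfield $M$: if $k(a)$ were inseparable, then $a^3=N(a)=1$ would force $a=1$. The norm one torus of $M$ has rank $2$, so it is $R$-trivial. Hence $U_a$, and with it $g$, is $R$-equivalent to $1$ in $\Isom(A)$.

Next let $\mathbf Z$ be a maximal split torus of $\mathbf G$ and $\mathbf H$ its centralizer. The open Bruhat cell shows that $\mathbf G$ is stably birational to $\mathbf H$. The root lattice of $E_6$ is a direct summand of the weight lattices of $E_7$ and $E_8$, so $\mathbf Z$ is the full center of $\mathbf H$. Thus $\mathbf H/\mathbf Z$ is the adjoint group $\Str(A)/\mathbb G_m$. By Hilbert's Theorem 90, both $\mathbf H$ and $\Str(A)$ are stably birational to this quotient. So $\mathbf G$ is $R$-trivial by Theorem \ref{main}.

(2) For an isotropic, simple, simply connected group, $\mathbf G(E)/R$ is the Whitehead group of $\mathbf G$ over $E$. Its vanishing for all $E$ is equivalent to retract rationality (\cite{G}, Thms.~7.2, 5.9). Now apply (1).

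(3) This is equivalent to the Kneser-Tits conjecture for the group with index $E^{78}_{8,2}$ attached to $A$ (\cite{TW}, 37.41; \cite{ACP}, Appendix), so it follows from (2).
\end{proof}

\end{document}
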